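\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\uu}{\langle u\rangle}

\begin{document}

\title[Sharp inequalities for multipliers of Laplace transform type]{Sharp Weighted Inequalities for Laguerre and Hermite Multipliers of Laplace Transform Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all the exponents $1\le p,q\le\infty$ and all the pairs of power weights for which Laguerre and Hermite multipliers of Laplace--Stieltjes type of a given order, and in particular the fractional integrals, satisfy an $L^p-L^q$ estimate. The dimension, the order and the Laguerre parameters are arbitrary. For an individual multiplier we give a necessary and sufficient condition when the underlying measure is positive. For a signed measure we show that the rate of decay of the multiplier decides boundedness except at one critical value, where in general it does not.
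\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide when a multiplier of Laplace transform type for Laguerre or Hermite expansions maps one power weighted Lebesgue space into another. We begin in dimension one. For $\alpha>-1$, the Laguerre functions
$$
l_k^\alpha(x)=\left(\frac{k!}{\Gamma(k+\alpha+1)}\right)^{\frac12}e^{-\frac x2}L_k^\alpha(x),\qquad k\ge0,
$$
form an orthonormal basis of $L^2(\R_+,x^\alpha dx)$, and each bounded sequence $\{m_k\}$ determines an operator on that space by $M_{\alpha,m}l_k^\alpha=m_kl_k^\alpha$. The multiplier is of Laplace transform type if $m_k=m(k)$, where
$$
m(s)=\int_0^\infty e^{-st}\,d\Psi(t)
$$
and
\begin{enumerate}
\item[(H1)] $\Psi(t)=\nu((0,t])$ for a finite, real or complex, Borel measure $\nu$ on $(0,\infty)$.
\end{enumerate}
We say that it has order $\sigma>0$ if, in addition,
\begin{enumerate}
\item[(H2)] $|\Psi(t)|\le Ct^\sigma$ for all small $t>0$.
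\end{enumerate}
The model is the fractional integral $I_\sigma$, for which $m_k=(k+1)^{-\sigma}$ and $\Psi'(t)=t^{\sigma-1}e^{-t}/\Gamma(\sigma)$. We are interested in the inequality
\begin{equation}\label{ineq1}
\|x^{-b}M_{\alpha,m}f\|_{L^q(\R_+,x^\alpha dx)}\le C\|x^af\|_{L^p(\R_+,x^\alpha dx)},
\end{equation}
and throughout the paper we write
$$
\delta=\frac1p-\frac1q .
$$

For $I_\sigma$, estimates of this kind go back to Y. Kanjin and E. Sato \cite{KS}, G. Gasper, K. Stempak and W. Trebels \cite{GST}, and Gasper and Trebels \cite{GT}. P. De N\'apoli, I. Drelichman and R. Dur\'an \cite[Theorem 1.1]{DDD} proved \eqref{ineq1} for all multipliers of order $\sigma<\alpha+1$ when $1<p\le q<\infty$, $a<(\alpha+1)/p'$, $b<(\alpha+1)/q$ and
\begin{equation}\label{old}
-\left(\alpha+\tfrac12\right)\delta\le a+b\le\sigma-(\alpha+1)\delta .
\end{equation}
In several variables, A. Nowak and K. Stempak \cite{NS1} gave sufficient conditions for two-weight estimates for the negative powers of the Hermite and Laguerre operators, with Laguerre parameters not smaller than $-\frac12$.

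Sharp results are available for negative powers without weights. They are due to B. Bongioanni and J. L. Torrea \cite{BT} and to Nowak and Stempak \cite{NS2} in the Hermite case, and to Nowak and Stempak \cite{NS3} in the one-dimensional Laguerre case; see \'O. Ciaurri and L. Roncal \cite{CR} for a vector-valued version. With power weights, the dilation invariant analogue for the Hankel transform was solved in \cite{NS4}. The characterization of the power weighted inequalities in the Laguerre setting, and the extension of the sharp theory to Laplace--Stieltjes multipliers, are proposed as problems in \cite[Section 1]{NS3}, and as far as we know they have remained open. In dimension one the answer is the following:

\begin{theorem}\label{range}
Let $\alpha>-1$, $\sigma>0$, $1\le p,q\le\infty$ and $a,b\in\R$. Then \eqref{ineq1} holds for all the multipliers satisfying (H1) and (H2) if and only if it holds for $I_\sigma$. This happens if and only if
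$$
a<\frac{\alpha+1}{p'}\quad(\le\text{ if }p=1),\qquad b<\frac{\alpha+1}{q}\quad(\le\text{ if }q=\infty)
$$
and
\begin{align}
-\sigma-\alpha\delta&\le a+b\le\sigma-(\alpha+1)\delta&&\text{if }p\le q,\label{new}\\
-\sigma-(\alpha+1)\delta&<a+b<\sigma-(\alpha+1)\delta&&\text{if }p>q,\nonumber
\end{align}
with two provisos. If $p=1$ or $q=\infty$, the inequalities in \eqref{new} may not both be equalities. Moreover, the second one must be strict if $p=1$, $q<\infty$, $a=0$; if $p>1$, $q=\infty$, $b=0$; and if $p=1$, $q=\infty$, $a=b=0$.
\end{theorem}

Thus, even for the values of $p$, $q$ and $\sigma$ admitted in \cite{DDD}, the interval \eqref{old} is just the upper half of the optimal interval \eqref{new}.

Theorem \ref{range} concerns a whole class of multipliers. We will deduce it from a criterion for a single multiplier, which does not assume (H2) and holds in every dimension $d\ge1$. We treat two settings at once.
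\begin{itemize}
\item In the \emph{Laguerre case}, $X=(0,\infty)^d$, $-1<\alpha_1\le\dots\le\alpha_d$, $\kappa=4$, and $P_k$ is the orthogonal projection onto the span of the products $\prod_il_{k_i}^{\alpha_i}(x_i^2)$ with $k_1+\dots+k_d=k$.
\item In the \emph{Hermite case}, $X=\R^d$, $\alpha_1=\dots=\alpha_d=-\frac12$, $\kappa=2$, and $P_k$ is defined in the same way from the products $\prod_ih_{k_i}(x_i)$ of Hermite functions.
\end{itemize}
The projections, the inner product and the norms $\|\cdot\|_p$ refer to $d\mu=\prod_i|x_i|^{2\alpha_i+1}dx$. The operator
$$
L=-\Delta-\sum_{i=1}^d\frac{2\alpha_i+1}{x_i}\,\partial_i+|x|^2
$$
acts on the range of $P_k$ as multiplication by $\kappa k+D$, where $D=\sum_i(2\alpha_i+2)$. We set $M_m=\sum_km_kP_k$, and we call $M_m$ \emph{bounded} if
\begin{equation}\label{ineq}
\big\||x|^{-b}M_mf\big\|_q\le C\big\||x|^af\big\|_p\qquad\text{for all }f\in L^2(\mu).
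\end{equation}
Inequality \eqref{ineq1} is also understood for square integrable $f$. The substitution $x\mapsto x^2$ turns it into the Laguerre case of \eqref{ineq} with $d=1$ and with $2a,2b$ in place of $a,b$.

The criterion involves the numbers
\begin{equation}\label{exps}
n=d+\sum_{i=2}^d(2\alpha_i+1)_+,\qquad\gamma=a+b+D\delta-n\delta_+,\qquad\sigma_*=\frac{n\delta_++|\gamma|}2,
\end{equation}
where $t_+=\max(t,0)$. Here $D$ is the dimension of $\mu$ at the origin, and $n$ is its largest dimension at any other point of $\overline X$. Define $\rho_0\in[1,\infty]$ by $1/\rho_0=(-\delta)_+$. We put $\rho=\rho_0$, with three exceptions: when $\sigma_*>0$ and $\gamma\ge0$,
\begin{equation}\label{exc}
\rho=\begin{cases}
q&\text{if }p=1,\ q<\infty,\ a\gamma=0,\\
p'&\text{if }p>1,\ q=\infty,\ b\gamma=0,\\
1&\text{if }p=1,\ q=\infty,\ a\gamma=b\gamma=0.
\end{cases}
\end{equation}
In particular, $\rho=\infty$ whenever $1<p\le q<\infty$.

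\begin{theorem}\label{main}
Let $1\le p,q\le\infty$ and $a,b\in\R$, and let $\Psi\not\equiv0$ satisfy (H1). Consider the conditions
\begin{equation}\label{adm}
a<\frac D{p'}\quad(\le\text{ if }p=1),\qquad b<\frac Dq\quad(\le\text{ if }q=\infty)
\end{equation}
and
\begin{equation}\label{crit}
t^{-\sigma_*}\Psi(t)\in L^\rho\left((0,1),\tfrac{dt}t\right).
\end{equation}
\begin{enumerate}
\item If $\Psi$ is nondecreasing, then $M_m$ is bounded if and only if \eqref{adm} and \eqref{crit} hold. In this case \eqref{crit} is equivalent to $\{4^{j\sigma_*}m_{4^j}\}_{j\ge0}\in\ell^\rho$.
\item For arbitrary $\Psi$, \eqref{adm} is necessary for boundedness and, if $\sigma_*>0$, \eqref{adm} and \eqref{crit} together are sufficient.
\end{enumerate}
Moreover, given $\sigma>0$, all the multipliers of order $\sigma$ are bounded if and only if $I_\sigma=\sum_k(k+1)^{-\sigma}P_k$ is bounded. This happens if and only if \eqref{adm} holds and either $\sigma>\sigma_*$, or $\sigma=\sigma_*$ and $\rho=\infty$.
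\end{theorem}

For nondecreasing $\Psi$ and $1<p\le q<\infty$, condition \eqref{crit} simply says that $m_k=O(k^{-\sigma_*})$. It is natural to ask whether this is still the right condition when $\Psi$ oscillates, in which case $m_k$ may be much smaller than $\Psi(1/k)$. Our last result shows that it is, up to an arbitrarily small power of $k$, and that the exact statement is false.

\begin{theorem}\label{signed}
Let $1\le p,q\le\infty$ and assume \eqref{adm}.
\begin{enumerate}
\item Let $\Psi$ satisfy (H1), and let $\tau=\sup\{\sigma\ge0:m_k=O(k^{-\sigma})\}$. Then $M_m$ is bounded if $\tau>\sigma_*$ and unbounded if $\tau<\sigma_*$. In fact, for some $\lambda>0$ independent of $\Psi$, the condition $m_k=O(k^{-\sigma_*}(\log k)^{-\lambda})$ implies boundedness.
\item Suppose that $1<p\le q<\infty$, $\gamma\ge0$, $\sigma_*>0$ and $a<D(\frac12-\frac1p)$. Then, although $I_{\sigma_*}$ is bounded, there is a real $\Psi$ satisfying (H1) such that $C^{-1}\le(k+1)^{\sigma_*}m_k\le C$ for all $k$ and $M_m$ is unbounded.
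\end{enumerate}
\end{theorem}

For non-monotone $\Psi$ with $\tau=\sigma_*$ we do not obtain a characterization. By part (2), there can be no general one in terms of the order of magnitude of $m_k$.

The plan of the paper is the following. Section 2 contains the sufficiency part of Theorem \ref{main}. Instead of the generalized convolution and the transplantation theorem used in \cite{DDD}, we work with the heat kernel and keep track of its decay in $|x|$, which accounts for the lower half of \eqref{new}. This decay was exploited for negative powers in \cite{BT,NS2,NS3}. Section 3 contains the necessity part and the deduction of Theorem \ref{range}, and Section 4 the proof of Theorem \ref{signed}. In Section 5 we pass to other Laguerre systems, and Section 6 is devoted to examples.

\section{Proof of the sufficient conditions}

The argument has three steps:
\begin{enumerate}
\item We bound the heat kernel, and the kernels of dyadic pieces of a smooth multiplier, by a family of positive kernels $\Phi_r$.
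\item We prove a weighted inequality for sums of the kernels $\Phi_{2^{-j}}$.
\item We estimate the coefficients of the sum that dominates $M_m$.
\end{enumerate}
We write $\lesssim$ and $\simeq$ for inequality and equivalence up to constants depending only on the fixed parameters, and $\uu=(1+u^2)^{1/2}$.

\subsection{Step 1: pointwise bounds for the kernels}

For $x\in\overline X$ and $r>0$, comparing balls with cubes gives
$$
V(x,r):=\mu(B(x,r)\cap X)\simeq r^d\prod_{i=1}^d(|x_i|+r)^{2\alpha_i+1}.
$$
Hence $\mu$ is doubling, $V(0,r)\simeq r^D$ and, for some $N_0>0$,
\begin{equation}\label{doubling}
V(y,r)\lesssim(1+|x-y|/r)^{N_0}V(x,r).
\end{equation}
Let $\ve\in\overline X$ be the vector whose $i$-th coordinate is $0$ if $i\ge2$ and $\alpha_i>-\frac12$, and $1$ otherwise. Then
\begin{equation}\label{volume}
V(x,r)\gtrsim|x|^{D-n}r^n\quad(r\le2|x|),\qquad V(R\ve,r)\simeq R^{D-n}r^n\quad(r\le R).
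\end{equation}
The second relation is immediate. For the first, note that each quotient $(|x_i|+r)/|x|$ lies between $r/|x|$ and $3$, and that at least one of them is $\simeq1$.

Fix a large number $N$, to be chosen in Step 2, and define
$$
\Phi_r(x,y)=\frac1{V(x,r)}\left(1+\frac{|x-y|}r\right)^{-N}(1+r|x|)^{-N},\qquad0<r\le1 .
$$

For $\re z>0$ let $T_z=\sum_ke^{-kz}P_k$. By the formulas of Hille--Hardy and Mehler (see \cite[Chapter 1]{Th} or \cite{NS1}), its kernel with respect to $\mu$ is
\begin{equation}\label{heat}
W_z(x,y)=\left(\frac2{1-e^{-4\zeta}}\right)^{\frac D2}e^{-\frac12\coth(2\zeta)(|x|^2+|y|^2)}\prod_{i=1}^dE_i\left(\frac{x_iy_i}{\sinh2\zeta}\right),\qquad\zeta=\frac z\kappa .
\end{equation}
In the Hermite case $E_i(w)=(2\pi)^{-1/2}e^w$. In the Laguerre case $E_i(w)$ is $w^{-\alpha_i}$ times the modified Bessel function of order $\alpha_i$. This is an even entire function, and the classical asymptotics \cite[Section 7.23]{Wa} give
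\begin{equation}\label{bessel}
|E_i(w)|\lesssim(1+|w|)^{-\alpha_i-\frac12}e^{|\re w|},\qquad w\in\mathbb C .
\end{equation}
For $w\ge0$, $E_i(w)$ is positive and the two sides of \eqref{bessel} are comparable.

\begin{lemma}\label{kernel}
The following estimates hold for $x,y\in\overline X$.
\begin{enumerate}
\item $0<W_t\lesssim\Phi_{\min(\sqrt t,1)}$ for $t>0$, and the kernel of $P_0$ is $\lesssim\Phi_1$.
\item $W_t(x,y)\gtrsim V(x,\sqrt t)^{-1}$ if $0<t\le1$, $|x-y|\le\sqrt t$ and $\sqrt t\,|x|\lesssim1$.
\item There is an integer $J$ such that, if $F\in C^J(\R)$ is supported in $[\frac14,4]$ and $0<t\le1$, the kernel of $\sum_kF(tk)P_k$ is bounded in modulus by $C\|F\|_{C^J}\Phi_{\sqrt t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=t(1+\ii u)$ with $0<t\le1$ and $u\in\R$, and put $\xi=t/\kappa$. The numbers
$$
\re\tanh\zeta=\frac{\sinh2\xi}{\cosh2\xi+\cos2u\xi},\qquad\re\coth\zeta=\frac{\sinh2\xi}{\cosh2\xi-\cos2u\xi}
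$$
are both at least $\tanh\xi\simeq t$, and the second is also $\gtrsim1/(t\uu^2)$. Therefore the real part of
\begin{equation}\label{phase}
\frac{\coth2\zeta}2(x_i^2+y_i^2)\mp\frac{x_iy_i}{\sinh2\zeta}=\frac{\tanh\zeta}4(x_i\pm y_i)^2+\frac{\coth\zeta}4(x_i\mp y_i)^2
\end{equation}
is $\gtrsim tx_i^2+(x_i-y_i)^2/(t\uu^2)$. With the upper signs this holds for all real $x_i,y_i$. With the lower signs, which are needed only in the Laguerre case, it holds for $x_i,y_i\ge0$.

Put $S=|\sinh2\zeta|$, so that $t\lesssim S\lesssim t\uu$. Since $-\alpha_i-\frac12<\frac12$, the non-exponential factors arising from \eqref{heat} and \eqref{bessel} are comparable to
$$
\prod_iS^{-\frac12}(S+|x_iy_i|)^{-\alpha_i-\frac12}\lesssim\uu^{\frac d2}\prod_it^{-\frac12}(t+|x_iy_i|)^{-\alpha_i-\frac12}.
$$
The quotient $(t+|x_iy_i|)/(\sqrt t+|x_i|)^2$ and its inverse are $\lesssim(1+|x-y|/\sqrt t)^2$. Hence, for some $C,c>0$ and some integer $J$,
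\begin{align}
|W_{t(1+\ii u)}(x,y)|&\lesssim\frac{\uu^{d/2}}{V(x,\sqrt t)}\left(1+\frac{|x-y|}{\sqrt t}\right)^{C}\exp\left(-ct|x|^2-c\frac{|x-y|^2}{t\uu^2}\right)\nonumber\\
&\lesssim\uu^{J-2}\,\Phi_{\sqrt t}(x,y).\label{complex}
\end{align}

(1) For $t\le1$ take $u=0$ in \eqref{complex}. For $t\ge1$, \eqref{heat}, \eqref{bessel} and \eqref{phase} give $W_t(x,y)\lesssim e^{-c(|x|^2+|y|^2)}\lesssim\Phi_1(x,y)$. The kernel of $P_0$ is a multiple of $e^{-(|x|^2+|y|^2)/2}$.

(2) Here $u=0$, \eqref{bessel} is an equivalence, \eqref{phase} with the upper signs is bounded, and $t+|x_iy_i|\simeq(\sqrt t+|x_i|)^2$.

(3) We use a standard device from the theory of spectral multipliers (see, e.g., \cite{DOS}). By Fourier inversion, $e^sF(s)=\int_\R G(u)e^{-\ii us}du$ with $|G(u)|\lesssim\|F\|_{C^J}\uu^{-J}$. Thus $\sum_kF(tk)P_k=\int_\R G(u)T_{t(1+\ii u)}\,du$, and \eqref{complex} applies.
\end{proof}

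\subsection{Step 2: a weighted inequality for sums of the kernels $\Phi_r$}

To a nonnegative sequence $\{\omega_j\}_{j\ge0}$ we associate
\begin{equation}\label{cj}
c_j=4^{j\sigma_*}\sum_{i\ge j}\omega_i .
\end{equation}
By Young's inequality for sequences,
\begin{equation}\label{tails}
\|c\|_{\ell^\rho}\simeq\|\{4^{j\sigma_*}\omega_j\}\|_{\ell^\rho}\qquad\text{if }\sigma_*>0 .
\end{equation}

\begin{theorem}\label{model}
Assume \eqref{adm}. If $N$ is large enough, then for all $f,g\ge0$
$$
\sum_{j\ge0}\omega_j\iint\Phi_{2^{-j}}(x,y)\frac{f(y)}{|y|^a}\frac{g(x)}{|x|^b}\,d\mu(y)\,d\mu(x)\lesssim\|c\|_{\ell^\rho}\|f\|_p\|g\|_{q'} .
$$
\end{theorem}

\begin{proof}
Let $\|f\|_p=\|g\|_{q'}=1$. For $k\in\mathbb Z$ put $A_k=\{x\in X:2^{-k-1}<|x|\le2^{-k}\}$ and $A_k^*=A_{k-1}\cup A_k\cup A_{k+1}$. We split the $j$-th integral into the parts over
$$
\Omega_j=\{(x,y):|x|>2^{-j},\ |x|/2\le|y|\le2|x|\}
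$$
and over its complement.

\medskip
\emph{The complement of $\Omega_j$.} There $1+2^j|x|+2^j|y|\le3(1+2^j|x-y|)$. By \eqref{doubling}, with $N_1=N/2-N_0$,
$$
\Phi_{2^{-j}}(x,y)\lesssim2^{jD}(1+2^j|x|)^{-N_1}(1+2^j|y|)^{-N_1}.
$$
Since $a+b+D\delta=2\sigma_*+\gamma-|\gamma|$, this part contributes at most a constant times
\begin{equation}\label{origin}
\sum_{j\ge0}4^{j\sigma_*}\omega_j\,2^{j(\gamma-|\gamma|)}u_jv_j,
\end{equation}
where
$$
u_j=2^{j(\frac D{p'}-a)}\int\frac{|y|^{-a}f(y)}{(1+2^j|y|)^{N_1}}\,d\mu(y),\qquad
v_j=2^{j(\frac Dq-b)}\int\frac{|x|^{-b}g(x)}{(1+2^j|x|)^{N_1}}\,d\mu(x).
$$
H\"older's inequality on each $A_k$ gives
$$
u_j\lesssim\sum_{k\in\mathbb Z}2^{(j-k)(\frac D{p'}-a)}(1+2^{j-k})^{-N_1}\|f\chi_{A_k}\|_p .
$$
If $a<D/p'$ and $N_1>D/p'-a$, it follows that $\|u\|_{\ell^p}\lesssim1$. In the remaining case $p=1$, $a=0$, clearly $\|u\|_{\ell^\infty}\le1$. In the same way $\|v\|_{\ell^{q'}}\lesssim1$, unless $q=\infty$ and $b=0$, when $\|v\|_{\ell^\infty}\le1$.

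If $\gamma<0$, then \eqref{origin} is $\lesssim\|c\|_{\ell^\infty}\sum_j4^{j\gamma}$. If $\sigma_*=0$, it is $\lesssim\sum_j\omega_j=c_0$. If $\gamma\ge0$ and $\sigma_*>0$, it is at most $\sum_jc_ju_jv_j$, and we need $\|uv\|_{\ell^{\rho'}}\lesssim1$. There are four possibilities.
\begin{itemize}
\item Both inequalities in \eqref{adm} are strict. Then $uv\in\ell^{\rho_0'}\subset\ell^{\rho'}$, because $\frac1p+\frac1{q'}=1+\delta\ge\frac1{\rho_0'}$ and $\rho\le\rho_0$.
\item $p=1$, $a=0$ and $b<D/q$. Then $uv\in\ell^{q'}$ and $\rho\le q$.
\item $q=\infty$, $b=0$ and $a<D/p'$. Then $uv\in\ell^p$ and $\rho\le p'$.
\item $p=1$, $q=\infty$ and $a=b=0$. Then $uv\in\ell^\infty$ and $\rho=1$.
\end{itemize}

\medskip
\emph{The set $\Omega_j$.} If $(x,y)\in\Omega_j$ and $x\in A_k$, then $y\in A_k^*$ and $j\ge k_+$. For fixed $k$ and $j\ge k_+$ let
$$
H_j(x,y)=\frac{\chi_{A_k}(x)\chi_{A_k^*}(y)}{V(x,2^{-j})(1+2^j|x-y|)^N},\qquad\theta_j=2^{-k(D-n)-jn},
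$$
and, identifying kernels with operators, let
$$
S_k=2^{k(a+b)}\sum_{j\ge k_+}\omega_j(1+2^{-j-k})^{-N}H_j .
$$
The contribution of the sets $\Omega_j$ is $\lesssim\sum_k\|S_k\|_{p\to q}\|f\chi_{A_k^*}\|_p\|g\chi_{A_k}\|_{q'}$. By H\"older's inequality it is enough to prove that
\begin{equation}\label{blocks}
\big\|\{\|S_k\|_{p\to q}\}_{k\in\mathbb Z}\big\|_{\ell^{\rho_0}}\lesssim\|c\|_{\ell^\rho}.
\end{equation}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator of $(X,\mu)$. For large $N$, \eqref{doubling}, \eqref{volume} and the doubling property give
\begin{equation}\label{H}
H_j\lesssim\theta_j^{-1},\qquad\int H_j\,d\mu(x)+\int H_j\,d\mu(y)\lesssim1,\qquad H_jf\lesssim\mathcal Mf .
\end{equation}
So $H_j$ is uniformly bounded on every Lebesgue space. Consequently $\|H_j\|_{p\to q}\lesssim\theta_j^{-\delta}$ if $\delta\ge0$, by interpolation, and $\|H_j\|_{p\to q}\lesssim\mu(A_k)^{-\delta}$ if $\delta<0$, by H\"older's inequality. In both cases
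\begin{equation}\label{Sk}
\|S_k\|_{p\to q}\lesssim2^{k\gamma}\sum_{j\ge k_+}2^{jn\delta_+}\omega_j(1+2^{-j-k})^{-N}.
\end{equation}

Suppose first that $\gamma\ne0$ or $\sigma_*=0$, and note that $2^{jn\delta_+}\omega_j\le2^{-j|\gamma|}c_j$. Terms with $j<|k|$ occur in \eqref{Sk} only if $k<0$, and they add up to at most
$$
\sum_{0\le j<|k|}2^{-(|k|-j)(N-|\gamma|)}c_j .
$$
The terms with $j\ge|k|$ add up to at most $\sum_{j\ge|k|}2^{-(j-|k|)|\gamma|}c_j$ if $\gamma\ne0$, and to at most $c_{|k|}$ if $\sigma_*=0$. Taking $N>|\gamma|$, we get \eqref{blocks} from Young's inequality, since $\rho\le\rho_0$.

It remains to consider $\gamma=0<\sigma_*$. Then $\delta>0$, $2\sigma_*=n\delta$, $\rho_0=\infty$ and
$$
S_k\le\sum_{j\ge k_+}c_j\theta_j^\delta H_j,\qquad\theta_{j+1}=2^{-n}\theta_j .
$$
If $1<p<q<\infty$ we use Hedberg's argument \cite{He}. By \eqref{H}, $H_jf\lesssim\min(\mathcal Mf,\theta_j^{-1/p})$. As $0<\delta<1/p$, splitting the sum at $\theta_j=(\mathcal Mf(x))^{-p}$ yields $S_kf\lesssim\|c\|_{\ell^\infty}(\mathcal Mf)^{p/q}$, and the maximal theorem applies.

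If $1<p<q=\infty$, then $\delta=1/p$ and $\rho=p'$. Let $f^*$ be the decreasing rearrangement of $f$ and $f^{**}(\theta)=\theta^{-1}\int_0^\theta f^*$. From $f\le(f-f^*(\theta_j))_++f^*(\theta_j)$ and the first two bounds in \eqref{H} we get $H_jf\lesssim f^{**}(\theta_j)$. Hence, by the inequalities of H\"older and Hardy,
$$
\|S_kf\|_\infty\lesssim\|c\|_{\ell^{p'}}\Big(\sum_j\theta_jf^{**}(\theta_j)^p\Big)^{\frac1p}\lesssim\|c\|_{\ell^{p'}}\|f^{**}\|_{L^p(0,\infty)}\lesssim\|c\|_{\ell^{p'}}.
$$
The case $1=p<q<\infty$ follows by applying this argument to the transposed kernels. Finally, if $p=1$ and $q=\infty$, the kernel of $S_k$ is $\lesssim\sum_jc_j$ and $\rho=1$.
\end{proof}

\subsection{Step 3: estimating the coefficients}

The first two steps already give a multiplier theorem in which no Laplace transform appears. For a function $m$ on $[0,\infty)$ that is of class $C^J$ on $(0,\infty)$, let
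$$
\omega_j(m)=\max_{0\le i\le J}\ \sup_{4^{j-1}\le s\le4^{j+1}}|s^im^{(i)}(s)|,\qquad j\ge0 .
$$

\begin{theorem}\label{smooth}
If \eqref{adm} holds and $\{4^{j\sigma_*}\sum_{i\ge j}\omega_i(m)\}_{j\ge0}\in\ell^\rho$, then $M_m$ is bounded.
\end{theorem}

\begin{proof}
Take a smooth $\eta\ge0$, supported in $[\frac14,4]$, with $\sum_{j\ge0}\eta(4^{-j}s)=1$ for $s\ge1$, and let $F_j(s)=\eta(s)m(4^js)$. Then $\|F_j\|_{C^J}\lesssim\omega_j(m)$ and
$$
M_m=m_0P_0+\sum_{j\ge0}\sum_kF_j(4^{-j}k)P_k,
$$
with strong convergence in $L^2(\mu)$. Now apply Lemma \ref{kernel} and Theorem \ref{model}.
\end{proof}

\begin{lemma}\label{coef}
If $\Psi$ satisfies (H1), $\sigma\ge0$ and $1\le r\le\infty$, then
$$
\|\{4^{j\sigma}\omega_j(m)\}\|_{\ell^r}\lesssim\|t^{-\sigma}\Psi(t)\|_{L^r((0,1),\frac{dt}t)}+\|\nu\|,
$$
where $\|\nu\|$ is the total variation of $\nu$.
\end{lemma}

\begin{proof}
By Fubini's theorem $m(s)=s\int_0^\infty e^{-st}\Psi(t)\,dt$. Differentiating, we get $|s^im^{(i)}(s)|\lesssim s\int_0^\infty e^{-st/2}|\Psi(t)|\,dt$, and therefore
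$$
4^{j\sigma}\omega_j(m)\lesssim\int_0^1(4^jt)^{1+\sigma}e^{-4^jt/8}\,t^{-\sigma}|\Psi(t)|\,\frac{dt}t+4^{j\sigma}e^{-4^j/8}\|\nu\| .
$$
The kernel $(4^jt)^{1+\sigma}e^{-4^jt/8}$ has bounded sums in $j$ and bounded integrals against $dt/t$, so Schur's test applies.
\end{proof}

We can now prove all the sufficiency statements in Theorem \ref{main}. Assume \eqref{adm}.

If $\sigma_*>0$ and \eqref{crit} holds, then $M_m$ is bounded by Lemma \ref{coef}, \eqref{tails} and Theorem \ref{smooth}.

If $\Psi$ satisfies (H2), Lemma \ref{coef} gives $\sum_{i\ge j}\omega_i(m)\lesssim4^{-j\sigma}$. Thus Theorem \ref{smooth} applies when $\sigma>\sigma_*$, and also when $\sigma=\sigma_*$ and $\rho=\infty$.

Finally, let $\Psi$ be nondecreasing, with $\sigma_*=0$ allowed. By monotonicity, \eqref{crit} is equivalent to
\begin{equation}\label{crit2}
\{4^{j\sigma_*}\Psi(4^{-j})\}_{j\ge0}\in\ell^\rho .
\end{equation}
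It is also equivalent to $\{4^{j\sigma_*}m_{4^j}\}\in\ell^\rho$, by Lemma \ref{coef} and the inequalities $e^{-1}\Psi(4^{-j})\le m_{4^j}\le\omega_j(m)$. Since $M_m=\int T_t\,d\nu(t)$, Lemma \ref{kernel}(1) shows that its kernel is $\lesssim\sum_j\omega_j\Phi_{2^{-j}}$, where $\omega_0=\nu((\frac14,\infty))$ and $\omega_j=\nu((4^{-j-1},4^{-j}])$ for $j\ge1$. For this sequence $c_j=4^{j\sigma_*}\Psi(4^{-j})$ when $j\ge1$, so \eqref{crit2} and Theorem \ref{model} imply that $M_m$ is bounded.

\section{Proof of the necessary conditions}

By duality, \eqref{ineq} is equivalent to
\begin{equation}\label{bilinear}
|\langle M_mf,g\rangle|\le C\big\||x|^af\big\|_p\big\||x|^bg\big\|_{q'},\qquad f,g\in L^2(\mu).
\end{equation}
As $M_m$ is its own transpose, boundedness is unaffected when $(p,q,a,b)$ is replaced by $(q',p',b,a)$. The same is true of $\gamma$, $\sigma_*$ and $\rho$.

\subsection{The conditions at the origin}

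Let $\Psi$ satisfy (H1) and let $M_m$ be bounded. We show that $\nu=0$ if \eqref{adm} fails. By duality we may suppose that the condition on $b$ fails, so that $|x|^{-b}$ does not belong to $L^q(\mu)$ in any neighborhood of the origin.

Let $f\in C_c(X\setminus\{0\})$. The functions $T_tf$ are continuous on $\overline X$ and, by Lemma \ref{kernel}(1), uniformly bounded. So $M_mf=\int T_tf\,d\nu(t)$ is continuous on $\overline X$, and \eqref{ineq} forces $M_mf(0)=0$. Since $f$ is arbitrary, \eqref{heat} gives
$$
\int_0^\infty(1-e^{-4t/\kappa})^{-\frac D2}e^{-\frac s2\coth(2t/\kappa)}\,d\nu(t)=0\qquad\text{for all }s>0,
$$
the integral being absolutely convergent. The map $t\mapsto\coth(2t/\kappa)$ is injective, so the uniqueness theorem for the Laplace transform yields $\nu=0$.

\subsection{A family of test balls}

For $0<h\le1$ put
$$
R=\begin{cases}8h&\text{if }\gamma\ge0,\\8/h&\text{if }\gamma<0,\end{cases}\qquad
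r=\begin{cases}h&\text{if }\delta\ge0,\\R/8&\text{if }\delta<0,\end{cases}
$$
and let $B_h$ be the ball with radius $r$ and center $x^h=R\ve+2r(1,\dots,1)$. Then $h\le r\le R/8$, the concentric ball $2B_h$ is contained in $X$, and $|x|\simeq R\lesssim1/h$ on $2B_h$. By \eqref{doubling} and \eqref{volume}, $\mu(2B_h)\simeq\mu(B_h)\simeq R^{D-n}r^n$. Hence $R^{a+b}\mu(B_h)^\delta\simeq R^\gamma h^{n\delta_+}\simeq h^{2\sigma_*}$, that is,
\begin{equation}\label{balls}
\big\||x|^a\chi_{2B_h}\big\|_p\,\big\||x|^b\chi_{2B_h}\big\|_{q'}\simeq h^{2\sigma_*}\mu(B_h).
\end{equation}

\subsection{Nondecreasing $\Psi$ and end of the proofs of Theorems \ref{range} and \ref{main}}

Let $\Psi\not\equiv0$ be nondecreasing and $M_m$ bounded. We have to prove \eqref{crit2}. Put $\omega_j=\nu((4^{-j-1},4^{-j}])$ for $j\ge0$, so that the sequence \eqref{cj} is $c_j=4^{j\sigma_*}\Psi(4^{-j})$.

If $x\in B_h$ and $t\le h^2$, then $B(x,\sqrt t)\subset2B_h$, and Lemma \ref{kernel}(2) gives $T_t\chi_{2B_h}(x)\gtrsim1$. Therefore $M_m\chi_{2B_h}\gtrsim\Psi(h^2)$ on $B_h$. Let $f_j$ and $g_j$ be the positive multiples of $\chi_{2B_h}$, with $h=2^{-j}$, such that $\||x|^af_j\|_p=\||x|^bg_j\|_{q'}=1$. By \eqref{balls}, $\langle M_mf_j,g_j\rangle\gtrsim c_j$.

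The balls $2B_{2^{-j}}$ have bounded overlap and $M_m$ has a positive kernel. So, for finitely supported nonnegative sequences $u$ and $v$, \eqref{bilinear} gives
$$
\sum_jc_ju_jv_j\lesssim\Big\langle M_m\sum_ju_jf_j,\sum_jv_jg_j\Big\rangle\lesssim\|u\|_{\ell^p}\|v\|_{\ell^{q'}} .
$$
This means that $c\in\ell^{\rho_0}$, which is \eqref{crit2} outside the cases \eqref{exc}.

In those cases we may assume, by duality, that $p=1$. Let $y_0=\ve$ if $\gamma=0$, and $y_0=0$ if $\gamma>0$. In the latter situation $a=0$, and also $b=0$ if $q=\infty$. The kernel $K(x,y)=\int W_t(x,y)\,d\nu(t)$ is symmetric and lower semicontinuous on $\overline X\times\overline X$. Apply \eqref{ineq} to bounded nonnegative functions of integral one whose supports shrink to $y_0$. The right-hand side stays bounded, so Fatou's lemma gives
$$
|x|^{-b}K(x,y_0)\in L^q(\mu).
$$
Let $U_j=B(y_0,2^{-j-1})\cap X$. Then $\mu(U_j)\simeq2^{-jn}$ and $2\sigma_*=n\delta$ if $y_0=\ve$, while $\mu(U_j)\simeq2^{-jD}$ and $2\sigma_*=b+D\delta$ if $y_0=0$. From Lemma \ref{kernel}(2) and these relations,
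$$
K(x,y_0)\gtrsim\sum_{j\ge0}\omega_j\frac{\chi_{U_j}(x)}{\mu(U_j)},\qquad\frac{\||x|^{-b}\chi_{U_j}\|_q}{\mu(U_j)}\simeq4^{j\sigma_*}.
$$
If $q<\infty$, the $q$-th power of the sum dominates the sum of the $q$-th powers, whence $\{4^{j\sigma_*}\omega_j\}\in\ell^q$. If $q=\infty$, then $|x|^{-b}\simeq1$ on $U_0$ and the sets $U_j$ are nested, whence $\{4^{j\sigma_*}\omega_j\}\in\ell^1$. By \eqref{tails}, $c\in\ell^\rho$ in both cases.

This proves parts (1) and (2) of Theorem \ref{main}. For $I_\sigma$, the function $\Psi$ is nondecreasing and $\Psi(t)\simeq t^\sigma$ on $(0,1)$, so \eqref{crit} holds exactly when $\sigma>\sigma_*$, or $\sigma=\sigma_*$ and $\rho=\infty$. Together with Step 3 of Section 2, this gives the last assertion of the theorem.

To obtain Theorem \ref{range}, take $d=n=1$ and $D=2\alpha+2$, and replace $a,b$ by $2a,2b$. Then
$$
\sigma_*=\begin{cases}
\frac\delta2+\left|a+b+(\alpha+\frac12)\delta\right|&\text{if }p\le q,\\[2pt]
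\left|a+b+(\alpha+1)\delta\right|&\text{if }p>q,
\end{cases}
$$
and the quantity inside the absolute value is $\gamma/2$. If $p>q$, then $\rho<\infty$ and the condition is $\sigma>\sigma_*$. If $p\le q$, then $\sigma\ge\sigma_*$ is \eqref{new}. When \eqref{new} holds, its second inequality is an equality exactly when $\sigma=\sigma_*$ and $\gamma\ge0$, and both are equalities exactly when $\sigma=\sigma_*$ and $\gamma=0$. So the two provisos exclude precisely the cases \eqref{exc} with $\sigma=\sigma_*$. \qed

\section{Proof of Theorem \ref{signed}}

The starting point is that, under (H1) alone, the values of $m$ at the integers control its derivatives up to logarithms.

\begin{lemma}\label{markov}
Assume (H1), and fix an integer $i\ge0$ and $A>0$. Then, for large $s$,
$$
|s^im^{(i)}(s)|\lesssim(\log s)^{2i}\Big(\max_{s/2\le k\le3s/2}|m_k|+\|\nu\|s^{-A}\Big).
$$
\end{lemma}

\begin{proof}
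The function $\phi(w)=m(s+sw/2)$ is holomorphic and bounded by $\|\nu\|$ for $|w|<2$. Let $Q$ be its Taylor polynomial at $0$ of degree $l=\lceil A\log_2s\rceil$. By Cauchy's estimates, $|\phi-Q|\le\|\nu\|s^{-A}$ on $[-1,1]$.

In the supremum norm of that interval, Markov's inequality for polynomials reads $\|Q'\|\le l^2\|Q\|$. Each point of $[-1,1]$ is within $2/s$ of some $w\in[-1,1]$ for which $s+sw/2$ is an integer. So, as soon as $2l^2/s\le\frac12$,
$$
\|Q\|\le2\max_{s/2\le k\le3s/2}|m_k|+2\|\nu\|s^{-A}.
$$
It remains to observe that $(s/2)^i|m^{(i)}(s)|=|Q^{(i)}(0)|\le l^{2i}\|Q\|$ when $l\ge i$.
\end{proof}

\subsection{Proof of part (1)}

Let $\lambda=2J+3$ and suppose that $m_k=O(k^{-\sigma_*}(\log k)^{-\lambda})$, which is the case if $\tau>\sigma_*$. Lemma \ref{markov} gives $\omega_j(m)\lesssim4^{-j\sigma_*}(1+j)^{-3}$. The sequence in Theorem \ref{smooth} is then $O((1+j)^{-2})$, and $M_m$ is bounded.

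Conversely, suppose that $M_m$ is bounded and $\tau<\infty$. We will show that $\tau\ge\sigma_*$ by testing on approximate eigenfunctions of $L$. Fix $0<\varepsilon<\frac12$. By the definition of $\tau$,
\begin{equation}\label{big}
|m_k|\ge k^{-\tau-\varepsilon/3}
\end{equation}
for infinitely many $k$, while Lemma \ref{markov} gives $|m'(s)|\lesssim s^{-1-\tau+\varepsilon/3}$ for large $s$. Fix an integer $j_0\ge1$ with $\varepsilon j_0\ge\tau+\varepsilon$. Using the bound for $m'$ when $|l-k|\le k/2$, and $|m|\le\|\nu\|$ otherwise, we get for large $k$ and all $l\ge0$
\begin{equation}\label{diff}
|m_l-m_k|\lesssim k^{-\tau+\varepsilon/3}\,\frac{|l-k|}k+\left(\frac{|l-k|}k\right)^{j_0}.
\end{equation}

Let $h=k^{\varepsilon-1/2}$ and $\xi=(\kappa k+D)^{1/2}$, and let $B_h=B(x^h,r)$ be the ball of Section 3.2. Fix $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,\frac12)$, and set
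$$
f(x)=e^{\ii\xi x_1}\varphi\left(\frac{x-x^h}r\right).
$$
Then $f\in C_c^\infty(X)$ and $\|f\|_2^2\simeq\mu(B_h)$. We have
$$
e^{-\ii\xi x_1}(L-\xi^2)e^{\ii\xi x_1}=-\Delta-2\ii\xi\partial_1-\sum_i\frac{2\alpha_i+1}{x_i}\partial_i-\ii\xi\frac{2\alpha_1+1}{x_1}+|x|^2 .
$$
Write this operator in the variable $v=(x-x^h)/r\in B(0,1)$. Since $x^h_i\ge2r$, the functions $r/x_i$ are uniformly bounded together with each of their derivatives in $v$. Moreover $r^{-2}$, $\xi/r$ and $R^2$ are all $O(k^{1-\varepsilon})$, because $r\ge h$ and $r\le R\le8/h$. Thus the coefficients, and each of their derivatives in $v$, are $O(k^{1-\varepsilon})$.

It follows that $|(L-\xi^2)^jf|\le C_jk^{(1-\varepsilon)j}\chi_{B_h}$ for every $j\ge1$. Integration by parts gives $P_l(L-\xi^2)^jf=\kappa^j(l-k)^jP_lf$, so that
$$
\Big(\sum_l\Big|\frac{l-k}k\Big|^{2j}\|P_lf\|_2^2\Big)^{\frac12}\le C_jk^{-\varepsilon j}\|f\|_2 .
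$$
Using this for $j=1$ and $j=j_0$ in \eqref{diff}, we obtain $\|M_mf-m_kf\|_2\lesssim k^{-\tau-2\varepsilon/3}\|f\|_2$. For large $k$ satisfying \eqref{big}, we conclude from \eqref{bilinear} and \eqref{balls} that
$$
k^{-\tau-\varepsilon/3}\mu(B_h)\lesssim|\langle M_mf,f\rangle|\lesssim k^{-(1-2\varepsilon)\sigma_*}\mu(B_h).
$$
Hence $\tau+\varepsilon/3\ge(1-2\varepsilon)\sigma_*$, and we let $\varepsilon\to0$.

\subsection{Proof of part (2)}

The operator $I_{\sigma_*}$ is bounded because $\rho=\infty$. Let $\mathcal B$ be the Banach space of complex measures $\nu$ on $(0,\infty)$ with
$$
\|\nu\|_{\mathcal B}=\|\nu\|+\sup_k(k+1)^{\sigma_*}|m_k|<\infty .
$$
It is enough to find $\nu\in\mathcal B$ for which $M_m$ is unbounded. Indeed, the real or the imaginary part of $\nu$ then has the same property, and we may add to it a large multiple of the measure that defines $I_{\sigma_*}$. Suppose that there is no such $\nu$. By the uniform boundedness principle, \eqref{bilinear} then holds with constant $C\|\nu\|_{\mathcal B}$ for all $\nu\in\mathcal B$.

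Fix $u\in\R$ and a finite sum $F(s)=\sum_{j\ge1}\beta_je^{-js}$. For $0<t\le1$ let $\nu_t$ be the measure with mass $t^{\sigma_*}\beta_j$ at the point $jt$, so that $m(s)=t^{\sigma_*}F(ts)$. Since $\sigma_*>0$,
$$
\limsup_{t\to0}\|\nu_t\|_{\mathcal B}\le\sup_{s\ge0}(1+s)^{\sigma_*}|F(s)| .
$$
Take $f=W_{t(1+\ii u)}(\cdot,0)$ and $g=W_t(\cdot,0)$. By the semigroup property, $\langle M_mf,g\rangle=t^{\sigma_*}\sum_j\beta_jW_{t(j+2+\ii u)}(0,0)$. Hence, by \eqref{heat}, there is $c>0$ such that
$$
\lim_{t\to0}t^{\frac D2-\sigma_*}\langle M_mf,g\rangle=c\sum_j\frac{\beta_j}{(j+2+\ii u)^{D/2}}=\frac c{\Gamma(\frac D2)}\int_0^\infty F(s)e^{-(2+\ii u)s}s^{\frac D2-1}ds .
$$

On the other hand, when $t\uu$ is small, \eqref{heat} gives
$$
|f(x)|\lesssim(t\uu)^{-\frac D2}e^{-c|x|^2/(t\uu^2)},\qquad|g(x)|\lesssim t^{-\frac D2}e^{-c|x|^2/t}.
$$
Since $\gamma\ge0$, we have $2\sigma_*=a+b+D\delta$. Thus $a+\frac Dp=2\sigma_*+\frac Dq-b>0$, and likewise $b+\frac D{q'}>0$. So the weighted norms of these Gaussians are finite, and by scaling
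$$
\big\||x|^af\big\|_p\big\||x|^bg\big\|_{q'}\lesssim t^{\sigma_*-\frac D2}\uu^{a+\frac Dp-\frac D2}.
$$
Consequently, with a constant independent of $F$ and $u$,
$$
\left|\int_0^\infty F(s)e^{-(2+\ii u)s}s^{\frac D2-1}ds\right|\le C\uu^{a+\frac Dp-\frac D2}\sup_{s\ge0}(1+s)^{\sigma_*}|F(s)| .
$$
Now choose $F(s)=e^{-s}Q(e^{-s})$, where $Q(y)$ runs through a sequence of polynomials converging to $y^{1-\ii u}$ uniformly on $[0,1]$. In the limit we get
$$
\int_0^\infty e^{-4s}s^{\frac D2-1}ds\lesssim\uu^{a+\frac Dp-\frac D2}.
$$
The exponent is negative by hypothesis, so this is false for large $u$. \qed

\section{Other systems of Laguerre functions}

As in \cite[Section 3]{DDD}, where the idea is taken from \cite{AMST}, the one-dimensional results can be carried over to the orthonormal bases of $L^2(\R_+,dx)$ given by
$$
\mathcal L_k^\alpha(x)=x^{\frac\alpha2}l_k^\alpha(x),\qquad\varphi_k^\alpha(x)=\sqrt2\,x^{\alpha+\frac12}l_k^\alpha(x^2).
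$$
Let $M$ be the multiplier operator for one of these systems. Writing $f(x)=x^{\alpha/2}g(x)$ or $f(x)=x^{\alpha+1/2}g(x^2)$, we see that
\begin{equation}\label{other}
\|x^{-B}Mf\|_{L^q(\R_+,dx)}\le C\|x^Af\|_{L^p(\R_+,dx)}
\end{equation}
is equivalent to \eqref{ineq1} with, respectively,
\begin{align*}
a&=A+\alpha\left(\tfrac12-\tfrac1p\right),&b&=B-\alpha\left(\tfrac12-\tfrac1q\right),\\
2a&=A+(2\alpha+1)\left(\tfrac12-\tfrac1p\right),&2b&=B-(2\alpha+1)\left(\tfrac12-\tfrac1q\right).
\end{align*}
So each of our theorems has an exact counterpart. Substituting in Theorem \ref{range}, and leaving out the extreme exponents for brevity, we obtain:

\begin{theorem}
Let $\alpha>-1$, $\sigma>0$ and $1<p,q<\infty$. Then \eqref{other} holds for all the multipliers of order $\sigma$ if and only if the following conditions are satisfied.
\begin{enumerate}
\item For the system $\{\mathcal L_k^\alpha\}$: $A<\frac1{p'}+\frac\alpha2$, $B<\frac1q+\frac\alpha2$, and
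$$
-\sigma\le A+B\le\sigma-\delta\quad\text{if }p\le q,\qquad|A+B+\delta|<\sigma\quad\text{if }p>q .
$$
\item For the system $\{\varphi_k^\alpha\}$: $A<\frac1{p'}+\alpha+\frac12$, $B<\frac1q+\alpha+\frac12$, and
$$
|A+B|\le2\sigma-\delta\quad\text{if }p\le q,\qquad|A+B+\delta|<2\sigma\quad\text{if }p>q .
$$
\end{enumerate}
\end{theorem}

For $d\ge2$ the same substitutions produce weights that are not radial, and we do not treat these two systems in several variables.

\section{Examples and final comments}

The negative powers $L^{-\sigma}$ correspond to $\Psi'(t)=\kappa^{-\sigma}t^{\sigma-1}e^{-Dt/\kappa}/\Gamma(\sigma)$, so they are bounded exactly when $I_\sigma$ is. For the harmonic oscillator in $\R^d$ we have $D=n=d$. For $1<p\le q<\infty$ the necessary and sufficient conditions are then
$$
a<\frac d{p'},\qquad b<\frac dq,\qquad|a+b|+d\left(\frac1p-\frac1q\right)\le2\sigma .
$$
Sufficiency for $a+b\ge0$ is \cite[Theorem 2.5]{NS1}, and the case $p=q$, $a=0$, $b=-2\sigma$ goes back to \cite{BT}. The same conditions characterize the boundedness of all Hermite multipliers of order $\sigma$, which gives the sharp form of \cite[Theorem 1.2]{DDD}.

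In the Laguerre case without weights, \eqref{exps} gives $2\sigma_*=\max(D,2n-D)\,\delta$ for $p\le q$. When $d=1$ this is $\sigma_*=\max(\alpha+1,-\alpha)\,\delta$, in agreement with \cite[Theorem 2.2]{NS3}. The change of behavior at $\alpha=-\frac12$ observed there is the change of sign of $\gamma$: the test balls of Section 3.2 move from the origin to infinity.

Theorem \ref{main} also detects logarithms. For $\sigma,\beta\ge0$, not both zero, the function
$$
m(s)=(s+1)^{-\sigma}(\log(s+2))^{-\beta}
$$
is completely monotone, finite at $0$ and vanishes at infinity. By Bernstein's theorem it comes from a nondecreasing $\Psi$ satisfying (H1). Hence, under \eqref{adm}, $M_m$ is bounded if and only if $\sigma>\sigma_*$, or $\sigma=\sigma_*$ and either $\rho=\infty$ or $\beta>1/\rho$.

Finally, let $\Psi(t)=t^\beta e^{-t}\sin(t^{-\varepsilon})$ with $0<\varepsilon<\beta<1$. It satisfies (H1), and it satisfies (H2) only for $\sigma\le\beta$. However,
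$$
m(s)=s\operatorname{Im}\int_0^\infty e^{-(s+1)t+\ii t^{-\varepsilon}}t^\beta\,dt,
$$
and on the ray $\arg t=-\pi/4$ we have $|e^{\ii t^{-\varepsilon}}|=e^{-\sin(\varepsilon\pi/4)|t|^{-\varepsilon}}$. Moving the integral to that ray shows that $m_k$ decays faster than any power of $k$. By Theorem \ref{signed}, $M_m$ is bounded for all the exponents satisfying \eqref{adm}. Thus monotonicity cannot be dropped from the necessity of \eqref{crit}.

\end{document}
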